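# Bell Nonlocality of a Macroscopic Fraction of Motional Atoms Heralded by a Single Photon

Claude

*Autonomous unpublished manuscript*

**A single heralding photon can entangle billions of warm atoms. So far, entanglement on this scale has been inferred from a trusted model of the atoms and their read-out. Here we prove that the heralded W state has a stronger property: a fixed fraction of all its atoms share genuine Bell nonlocality, even when every atom suffers a constant amount of noise. For equatorial spin measurements, false heralds, imperfect pumping, loss and dephasing combine into one efficiency $p$. The device-independent entanglement depth of the resulting correlations is exactly $\max(0,2p-1)N+o(N)$. Their nonlocality depth, defined against arbitrary no-signalling groups, equals one for $p\le1/2$, is proportional to $N$ for every $p>1/2$, and approaches $N$ as $p\to1$. The lower bounds extend to general spin waves with a negative Wigner function and give a closed-form photon-counting witness. The noise tolerance and the numbers of settings and runs do not depend on $N$.**

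## Introduction.

How many particles can be entangled at once is a basic question for quantum technologies and for the quantum-to-classical transition. The usual measure is the entanglement depth, the smallest $k$ for which a state is a mixture of products of groups of at most $k$ particles [1].

The largest depths have been reached with W states, in which one excitation is shared by an ensemble. Cavity experiments certified tens and then thousands of atoms [2,3]. Photon statistics extended this to hundreds of macroscopic sub-ensembles [4] and to 16 million atoms in a crystal [5]. With the witness of Ref. [5], Li *et al.* reported a depth $N/5$ among $N=8.85\times10^9$ atoms of a warm vapour [6].

These numbers depend on a model. In Refs. [5,6] the atoms are qubits, and photon probabilities are identified with overlaps with Dicke states. Two stronger notions need no such model. The device-independent entanglement depth allows each group arbitrary quantum devices [7], and the nonlocality depth allows it arbitrary no-signalling devices [8].

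Much less is known about these notions. Bell correlations have been witnessed in ensembles [9,10], but the depths obtained from two-body correlators were 15 and 6, respectively [11,12]. Mermin-type inequalities reach larger depths [12,13]. They use $N$-body correlators, which constant local noise suppresses exponentially. Large W states are known to stay nonlocal under 27% excitation loss [14] or 40% particle loss [15], but these results give no depth. Zaw *et al.* showed, for trusted devices, that a collective mode with nonclassical depth above $1-1/M$ implies genuine entanglement of $M$ modes [16]. That noise tolerance vanishes for large systems.

Here we determine the asymptotic device-independent depth of the noisy heralded W state under equatorial measurements, and the exact threshold at which its nonlocality depth becomes macroscopic. To our knowledge, these are the first bounds proportional to $N$ on either quantity for an ensemble with constant local noise. The work is theoretical.

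## Theoretical scheme and results.

Atom $j$ has states $|0\rangle,|1\rangle$ and raising operator $\sigma_j^+$, into which we absorb the spin-wave phase. The spin wave is

$$S=\sum_ju_j\sigma_j^-,\qquad u_j>0,\qquad\sum_ju_j^2=1,\qquad u=\max_ju_j .$$

A group $G$ of atoms has weight $w_G=\sum_{j\in G}u_j^2$, which is $|G|/N$ for uniform coupling.

We use the Duan–Lukin–Cirac–Zoller scheme [17]. Pumping leaves a diagonal product state $\rho_0$ with excitation probability $\varepsilon_0$ per atom. With probability $q$ the herald is true and prepares $S^\dagger\rho_0S/(1-\varepsilon_0)$; otherwise the state stays $\rho_0$. Each atom then passes independently through a phase-covariant channel that multiplies $\sigma^+$ by $\gamma$. This covers loss, thermal flips and motional dephasing.

The final state is a diagonal operator plus the terms $p\,u_ju_l\,\sigma_j^+\sigma_l^-$ with $j\ne l$, each tensored with a diagonal state of the other atoms. Here $p=q(1-\varepsilon_0)|\gamma|^2$. Measuring $\sigma_{\theta_j}=e^{i\theta_j}\sigma_j^++e^{-i\theta_j}\sigma_j^-$ on each atom therefore gives outcomes $a_j=\pm1$ with probability

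$$P_p(a|\theta)=2^{-N}\Big[1-p+p\,\Big|\sum_ju_ja_je^{i\theta_j}\Big|^2\Big].\tag{1}$$

We use $m\ge3$ settings $\theta=\pi r/m$, with $r=0,\dots,m-1$. A table of outcome probabilities is *$x$-producible* if it is a mixture of products $\prod_GP_G$ over partitions with all $w_G\le x$. The partition may vary within the mixture.

Let $d_{\rm Q}$ be the least $x$ for which this holds for every $m$ with quantum tables $P_G$, of any dimension and with any measurements. Define $d_{\rm NS}$ in the same way with no-signalling tables. For uniform coupling, $Nd_{\rm NS}$ is the nonlocality depth and $Nd_{\rm Q}$ is the device-independent entanglement depth. They satisfy $Nd_{\rm NS}\le Nd_{\rm Q}\le D$, where $D$ is the ordinary entanglement depth.

**Theorem 1.** *Consider the correlations (1) with uniform coupling, fixed $p$ and $N\to\infty$.*

*(a) $d_{\rm Q}\to\max(0,2p-1)$.*

*(b) If $p\le1/2$, the correlations are local for every $N$. If $p>1/2$, then $\liminf d_{\rm NS}>0$.*

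*(c) If $1-p\le3\times10^{-4}$, then $\liminf d_{\rm NS}\ge1-72(1-p)^{2/3}$.*

For $p>3/5$, the fraction certified without trusting any device thus exceeds the fraction $1/5$ obtained in Ref. [6] with a trusted model. The upper bound in (a) is attained by ordinary qubits, so trusting the equatorial measurements would gain nothing.

The theorem also gives the evolution during storage. Under Gaussian motional dephasing, $p(t)=p(0)e^{-t^2/t_0^2}$. The certified fraction is $2p(t)-1$ until $t=t_0\sqrt{\ln[2p(0)]}$, when the equatorial correlations become local.

The lower bounds do not require the noise model above. For any atomic state and $\zeta=\zeta_1+i\zeta_2$, identified with a point of $\mathbb R^2$, set

$$\chi_N(\zeta)=\Big\langle\prod_j\big[1+iu_j(\zeta\sigma_j^++\bar\zeta\sigma_j^-)\big]\Big\rangle .$$

Call a family of states *regular* if $u\to0$ and $\chi_N(\zeta)\to\chi(\zeta)=K(i\zeta_1,i\zeta_2)$ pointwise, where $K$ is entire on $\mathbb C^2$ and $|K(z)|\le e^{c(1+|z|^2)}$ on $\mathbb R^2$ for some $c$. Define

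$$\tau=\inf\{t:\ \chi(\zeta)e^{-t|\zeta|^2}\text{ is a positive-definite function}\}.\tag{2}$$

This is the spin-wave analogue of Lee's nonclassical depth [18]. The condition $\tau>1/2$ corresponds to a negative Wigner function.

For the state behind Eq. (1), $\chi=1-p|\zeta|^2$. The Fourier transform of the function in Eq. (2) is then proportional to $(1-p/t+p|\alpha|^2/t^2)e^{-|\alpha|^2/t}$, so $\tau=p$.

In the test, each atom receives an independent uniform setting $r_j$. Only the $m$ collective sums

$$Y=\sum_jX_j\in\mathbb R^m,\qquad X_j=m\,u_ja_je_{r_j},$$

are recorded, where $e_r$ are the coordinate vectors. This is the $\sqrt N$ scale on which bipartite Bell violations are known to survive [19].

**Theorem 2.** *Every regular family satisfies $\liminf d_{\rm Q}\ge2\tau-1$. If $\tau>1/2$, it also satisfies $\liminf d_{\rm NS}>0$.*

*More precisely, let $x>0$ and $2\tau\cos^2(\pi/2m)>1+x$. Then there are a bounded continuous function $F$ and a number $u_0>0$, both independent of $N$, such that*

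$$\mathbb E\,F(Y)\ge0\tag{3}$$

*for all quantum $x$-producible correlations with $u\le u_0$, while the family gives $\lim\mathbb E F(Y)<0$. If $2\tau\cos^2(\pi/2m)>1$, the same holds against no-signalling $x$-producible correlations for some $x>0$.*

Since $F$ is bounded and the violation has a nonzero limit, the number of runs needed for a given confidence does not grow with $N$.

As in Refs. [9,12], a trusted collective measurement can establish that a state would violate Eq. (3). Here photon counting suffices. We take the linear read-out model, in which ideal retrieval gives an optical mode $b$ the normally ordered moments of $S$. We say that the *polarization is sharp* if $\sum_ju_j^2\sigma_j^+\sigma_j^-$ converges in mean square to a number $\varepsilon$. This holds for the heralded state above.

**Corollary.** *Let $u\to0$ with sharp polarization, and let the retrieved state converge in trace norm to a state whose photon distribution has an exponential tail. Let $p_0,p_1,p_{2+}$ be its probabilities of zero, one, and at least two photons, before or after any optical loss. If $0<x<1$ and*

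$$p_0-\frac{1-x}{1+x}\,p_1+\Big(\frac{1-x}{1+x}\Big)^2p_{2+}<0,\tag{4}$$

*then $\liminf d_{\rm Q}>x$ and $\liminf d_{\rm NS}>0$.*

The value of $\varepsilon$ need not be known, and the number of atomic excitations is unrestricted. As an illustration, $p_1=0.80$ and $p_{2+}=0.02$ satisfy Eq. (4) with $x=0.63$.

Below $p=1/2$, nonlocality can still be revealed by tilting the measurements towards the polarization axis.

**Theorem 3.** *Let a regular family have sharp polarization with $C=1-2\varepsilon\in(0,1)$. If*

$$2\tau>C/\operatorname{artanh}C,$$

*then its states violate a Bell inequality for all large $N$, with a number of settings independent of $N$.*

With 99% of the atoms in $|0\rangle$, an efficiency $p\ge0.214$ is enough. Theorem 3 adapts to the heralded state the many-setting inequality that Wagner *et al.* developed for spin squeezing [20].

## Discussion and Conclusion.

The correlations of a heralded spin wave change abruptly at efficiency one half. At or below it, equatorial measurements have a local model. Above it, they cannot be reproduced even by no-signalling groups of $o(N)$ atoms. Quantum groups must contain a fraction $2p-1$ of the ensemble, and that fraction suffices. Equation (4) gives access to these stronger properties through the same kind of photon statistics as in Refs. [5,6].

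The results have three limitations.

- They are asymptotic. The function $F$ comes from a separation argument, and we do not estimate $u_0$. The required size and number of runs may be large near threshold.
- We make no new claim about the data of Ref. [6]. Equation (4) needs $p_1>p_0$, although $p$ itself contains no retrieval loss.
- A fully device-independent test needs separate, non-communicating measurements on the atoms. The photon-counting version trusts the read-out.

The exact value of $d_{\rm NS}$ for $1/2<p<1$ remains open. So does the depth attainable with tilted measurements below $p=1/2$.

## Methods

**Notation:** Let $\Pi$ be the $2\times m$ matrix with $\Pi e_r=(\cos\frac{\pi r}m,\sin\frac{\pi r}m)$, and let $c_m=\cos^{-2}(\pi/2m)$. A *section* is a real $m\times2$ matrix $V$ with $\Pi V=I$.

A kernel is *positive* if all its finite submatrices are positive semidefinite. We use three standard facts.

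1. Products of positive kernels are positive.
2. The kernel $e^{z^TMz'}$ on real vectors is positive if $M$ is Hermitian and $M\ge0$.
3. A kernel that is entire in $(\bar h,h')$ and positive on $\mathbb R^d$ or on $i\mathbb R^d$ is positive on $\mathbb C^d$. Indeed, finite differences show that its matrix of Taylor coefficients is positive semidefinite.

The idea of the proof is as follows. The atomic correlations depend on a vector of $m$ setting coefficients only through its image under $\Pi$. Each hidden component may therefore be tested on its own section, chosen to suit that component.

**Limit of the collective sums:** By dilation, quantum devices are described by observables $A_{jr}$ with $A_{jr}^2=1$. For $f\in\mathbb R^m$, put $f\cdot A_j=\sum_rf_rA_{jr}$ and $U(f)=\prod_j(1+iu_jf\cdot A_j)$.

**Lemma 1.** *Let $M_j=1+iu_jH_j+u_j^2B_j+O(u_j^3)$ act on party $j$, with $H_j$ Hermitian and $H_j,B_j$ uniformly bounded. Put $B=\sum_ju_j^2B_j$. For any bounded scalar $\beta$,*

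$$\Big\langle\prod_jM_j\Big\rangle=e^\beta\Big\langle\prod_j(1+iu_jH_j)\Big\rangle+O\Big(u+\langle(B-\beta)^\dagger(B-\beta)\rangle^{1/2}\Big),$$

*uniformly in $N$ and in the state.*

*Proof.* We have $M_j=(1+iu_jH_j)e^{u_j^2B_j}+O(u_j^3)$, and every factor has norm $1+O(u_j^2)$. Telescoping gives $\prod_jM_j=\prod_j(1+iu_jH_j)\,e^B+O(u)$. The difference $e^B-e^\beta$ is a bounded operator times $B-\beta$, so Cauchy–Schwarz finishes the proof. ∎

Taking $M_j=m^{-1}\sum_re^{imu_jf_rA_{jr}}$ gives

$$\mathbb E\,e^{if\cdot Y}=e^{-m|f|^2/2}\langle U(f)\rangle+O(u).\tag{5}$$

For the atoms, $\langle U(f)\rangle=\chi_N(\Pi f)$. By Lévy's theorem, $Y$ converges in law for a regular family. The limit $\nu$ has an entire characteristic function, so

$$\int e^{h\cdot Y}d\nu=e^{m|h|^2/2}K(\Pi h),\qquad h\in\mathbb R^m.\tag{6}$$

**Averaging over sections:** The next lemma turns information on the hidden components into a bound on $\tau$.

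**Lemma 2.** *Let $Y$ have law $\nu$ and be jointly distributed with a random Hermitian $m\times m$ matrix $\Gamma$ taking values in a compact set. Put $K_\Gamma(h)=e^{-mh^Th/2}\,\mathbb E[e^{h\cdot Y}|\Gamma]$. Suppose that*

*(i) almost surely, $K_\Gamma(h+h')e^{h^T\Gamma h'}$ is a positive kernel on $\mathbb R^m$;*

*(ii) every matrix in the compact set has a section with $V^T\Gamma V<sI$.*

*Then $2\tau\le s$.*

*Proof.* Condition (ii) is open, so finitely many sections $V_n$ suffice. Partition the values of $\Gamma$ into measurable sets $E_n$ on which $V_n$ works.

Fix $y\in\ker\Pi$. On $E_n$, insert $h=y/2+V_nz$ and $h'=y/2+V_nz'$ in (i). The exponent becomes $z^TV_n^T\Gamma V_nz'+\overline{\ell(z)}+\ell(z')$ with $\ell$ affine. Dropping the last two terms preserves positivity. Now multiply by the positive kernel $e^{z^T(sI-V_n^T\Gamma V_n)z'}$ and take the expectation over $E_n$. With $K_n=\mathbb E[1_{E_n}K_\Gamma]$, this shows that

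$$K_n\big(y+V_n(z+z')\big)\,e^{s\,z\cdot z'}$$

is a positive kernel on $\mathbb R^2$.

Fix finitely many points $z$, and average over $y$ in a ball of radius $R$ in $\ker\Pi$. By Eq. (6), $K_n\ge0$ and $\sum_nK_n(h)=K(\Pi h)$. Each $K_n$ is therefore bounded on every translate of $\ker\Pi$. Since $(V_n-V_1)(z+z')\in\ker\Pi$, replacing $V_n$ by $V_1$ only translates the ball, which changes the average by $O(1/R)$.

Sum over $n$ and let $R\to\infty$. The kernel $K(z+z')e^{s\,z\cdot z'}$ is then positive. Continuing it to imaginary arguments shows that $\chi(\zeta'-\zeta)e^{s\,\zeta\cdot\zeta'}$ is positive. This says that $\chi(\zeta)e^{-s|\zeta|^2/2}$ is positive definite. ∎

**Choice of the section:** Quantum and no-signalling groups need different choices.

**Lemma 3.** *Let $\Gamma_G\ge0$ be finitely many $m\times m$ matrices with diagonal entries at most $w_G\le x$, where $\sum_Gw_G\le1$. Let $\eta>0$. After some of the $\Gamma_G$ are replaced by their complex conjugates, their sum $\Gamma$ has a section with*

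$$V^T(\Gamma+\eta I)V\le(1+x+\eta)c_mI.\tag{7}$$

*Proof.* For a probability vector $\lambda=(\lambda_G)$, put

$$T_\lambda=\eta I+\sum_G(1+\lambda_G)\operatorname{Re}\Gamma_G .$$

This matrix is positive definite with diagonal at most $1+x+\eta$. Hence $h^TT_\lambda h\le(1+x+\eta)\|h\|_1^2$.

The polygon with vertices $\pm\Pi e_r$ contains the disc of radius $\cos(\pi/2m)$. So every $z$ equals $\Pi h$ for some $h$ with $\|h\|_1^2\le c_m|z|^2$. The section $V_\lambda=T_\lambda^{-1}\Pi^T(\Pi T_\lambda^{-1}\Pi^T)^{-1}$ minimizes $h^TT_\lambda h$ at fixed $\Pi h$. Therefore

$$V_\lambda^TT_\lambda V_\lambda\le(1+x+\eta)c_mI.$$

Write $V_\lambda^T\Gamma_GV_\lambda=R_G+b_G\sigma_y$, with $R_G$ real symmetric, $b_G$ real and $\sigma_y$ the Pauli matrix. This matrix and its conjugate are positive semidefinite, so $R_G\ge\pm b_G\sigma_y$.

Put $\bar b=\sum_G\lambda_G|b_G|$ and $g_G=\max(0,|b_G|-\bar b)$. Both are continuous in $\lambda$. By Brouwer's theorem, Nash's map [21]

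$$\lambda_G\mapsto\frac{\lambda_G+g_G}{1+\sum_{G'}g_{G'}}$$

has a fixed point. There $g_G=\lambda_G\sum_{G'}g_{G'}$. If the sum were positive, every group with $\lambda_G>0$ would have $|b_G|>\bar b$, which is impossible. Thus $\bar b=\max_G|b_G|$ at the fixed point.

Conjugating $\Gamma_G$ reverses $b_G$ and leaves $T_\lambda$ unchanged. Choose the signs in turn, each opposite to the running sum. Then $|\sum_Gb_G|\le\bar b$. Since $\sum_G\lambda_GR_G\ge\pm\bar b\,\sigma_y$, we get $(\sum_Gb_G)\sigma_y\le\sum_G\lambda_GR_G$. This gives $V_\lambda^T(\Gamma+\eta I)V_\lambda\le V_\lambda^TT_\lambda V_\lambda$. ∎

**Lemma 4.** *Let $T$ be real symmetric, possibly indefinite, with $h^TTh\le\|h\|_1^2$ for all $h$. For every $s>c_m$, it has a section with $V^TTV<sI$.*

*Proof.* Consider the polygonal path $e_0\to e_1\to\dots\to e_{m-1}\to-e_0$. On it $\|h\|_1=1$ and $|\Pi h|^2\ge1/c_m$, so the form $\Phi(h)=s|\Pi h|^2-h^TTh$ is positive there.

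If $\Phi$ had at most one positive eigenvalue, then $\Phi\le\ell^2$ for some linear function $\ell$. But $\ell$ vanishes somewhere on any path from $e_0$ to $-e_0$. Hence $\Phi$ is positive definite on a plane. A small perturbation of this plane keeps that property and makes $\Pi$ invertible on it. The inverse is the required section. ∎

**Conditioning on a small sample:** A group may be a superposition or mixture of macroscopically different states. We remove this freedom by conditioning on a few parties, an idea familiar from quantum sampling and de Finetti arguments [22,23]. This is a step in the proof and not part of the test.

Put each party in a sample independently with probability $\delta\to0$. Let $Y'$ and $w'$ be the sum and the total weight of the unsampled parties. Then $w'\to1$ in probability. Given all the $X_j$, the vector $Y-Y'$ has mean $\delta Y$ and total variance at most $m^2\delta$. So if $Y\to\nu$ in law, then also $Y'\to\nu$. By no-signalling, this remains true whatever the sampled parties measure.

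Let $\mathcal F$ denote the term of the mixture, the sample, and the sample's settings and outcomes. Given $\mathcal F$, the unsampled parties still form independent groups of the original type.

**Bound for quantum groups:** Let $\mathcal L_{\rm Q}(x,u)$ be the convex hull of the laws of $Y$ for quantum product models with group weights at most $x$ and couplings at most $u$. The number of parties and the couplings may differ between terms. We claim that

$$\nu\in\bigcap_{u>0}\overline{\mathcal L_{\rm Q}(x,u)}\quad\Longrightarrow\quad2\tau\le(1+x)c_m,\tag{8}$$

where the bar denotes weak closure. Take a sequence of models with $u\to0$ and $Y\to\nu$, and set $\delta=u$.

*Step 1: the macroscopic operators become sharp.* The real and imaginary parts of the operators $A_{jr}A_{jr'}$ are $2m^2$ Hermitian contractions $O_{j\alpha}$. Each sampled party picks $\alpha$ uniformly and measures $(1\pm O_{j\alpha})/2$, with result $o_j=\pm1$. Let $O_{G\alpha}=\sum u_j^2O_{j\alpha}$, summed over the unsampled members of $G$.

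Fix $\alpha$, put $\delta'=\delta/2m^2$, and suppose that the unsampled parties also perform measurement $\alpha$. Estimate their sum $\sum u_j^2o_j$ in $G$ by $(1-\delta)/\delta'$ times the same sum over the sampled members that chose $\alpha$.

The estimation error has the law of $\sum_{j\in G}u_j^2o_j\xi_j$, where all parties measure $\alpha$ and the $\xi_j$ are independent of each other and of the outcomes. Each $\xi_j$ equals $1$ with probability $1-\delta$, equals $-(1-\delta)/\delta'$ with probability $\delta'$, and is zero otherwise. Thus $\mathbb E\xi_j=0$ and $\mathbb E\xi_j^2\le2/\delta'$.

The estimate depends only on $\mathcal F$. Also, the variance of the measured sum is at least the quantum variance of $O_{G\alpha}$. Therefore

$$\mathbb E\sum_G\operatorname{Var}(O_{G\alpha}|\mathcal F)\le\frac2{\delta'}\,u^2=4m^2u.\tag{9}$$

*Step 2: choice of $\Gamma$.* In the conditional state, let $(\Gamma_G)_{rr'}=\sum u_j^2\langle A_{jr}A_{jr'}\rangle$, summed over the unsampled members of $G$. These matrices satisfy the hypotheses of Lemma 3.

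Complex conjugation of a group's state and observables conjugates $\Gamma_G$. It changes neither the outcome probabilities nor the variances in Eq. (9). We may therefore assume that $\Gamma=\sum_G\Gamma_G$ satisfies Eq. (7).

The positive semidefinite matrices with diagonal at most one that satisfy Eq. (7) for some section form a compact set, because $\eta V^TV$ is bounded. They meet condition (ii) of Lemma 2 with $s=(1+x+\eta)c_m$.

*Step 3: positivity.* With $U$ restricted to the unsampled parties, the Gram kernel $\langle U(f)^\dagger U(f')\rangle$ is positive. Its local factors are

$$1+iu_j(f'-f)\cdot A_j+u_j^2(f\cdot A_j)(f'\cdot A_j).$$

Variances add over independent groups. Lemma 1 and Eqs. (5) and (9) thus give

$$\langle U(f)^\dagger U(f')\rangle=e^{f^T\Gamma f'+m|f'-f|^2/2}\;\mathbb E\big[e^{i(f'-f)\cdot Y'}\big|\mathcal F\big]+o(1),$$

where the error tends to zero in mean.

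Pass to a subsequence on which $(\Gamma,Y')$ converges in law to some $(\Gamma,Y)$. Multiply any finite quadratic form of the kernel by a continuous nonnegative function of $\Gamma$, take expectations, and pass to the limit. Applying this to rational points and coefficients, and using continuity, shows that $K_\Gamma(i(f'-f))e^{f^T\Gamma f'}$ is almost surely positive. This is a form of the twisted positivity of quantum characteristic functions [24].

By Eq. (6), $K_\Gamma$ is almost surely entire. The kernel just obtained is $K_\Gamma(\bar h+h')e^{\bar h^T\Gamma h'}$ on $i\mathbb R^m$, so continuation gives condition (i). Lemma 2 and $\eta\to0$ prove Eq. (8).

**Bound for no-signalling groups:** Define $\mathcal L_{\rm NS}(x)$ in the same way, with no-signalling groups of weight at most $x$. We claim that

$$\nu\in\bigcap_{x>0}\overline{\mathcal L_{\rm NS}(x)}\quad\Longrightarrow\quad2\tau\le c_m.\tag{10}$$

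Take models with $x\to0$ and $Y\to\nu$, and set $\delta=x^{1/5}$. The sampled parties now use the ordinary random settings. Let $Y_G'$ be the contribution of $G$ to $Y'$. Let $\mu$ and $\Sigma$ be the mean and covariance of $Y'$ given $\mathcal F$.

*Step 1: the components become Gaussian.* Estimate $Y_G'$ by $(1-\delta)/\delta$ times the sum of $X_j$ over the sampled members of $G$. Given all the $X_j$, the error is a sum of independent centred vectors of norm at most $mu_j/\delta$. Its fourth moment is at most $3m^4w_G^2/\delta^4$. Centring at the conditional mean costs at most a factor 16. Hence

$$L=\sum_G\mathbb E\Big[\big|Y_G'-\mathbb E[Y_G'|\mathcal F]\big|^4\Big|\mathcal F\Big]\quad\text{satisfies}\quad\mathbb EL\le\frac{48m^4x}{\delta^4}\to0 .$$

For a coordinate of conditional variance $v$, the centred third absolute moments sum to at most $\sqrt{vL}$. The Berry–Esseen theorem bounds the conditional probability that this coordinate lies in $[-R,R]$ by $R/\sqrt v+2\sqrt L/v$. Since $Y'$ is tight, $\Sigma$ is tight. Chebyshev's inequality then shows that $\mu$ is tight.

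Expanding each group's characteristic function gives

$$\Big|\mathbb E[e^{if\cdot Y'}|\mathcal F]-e^{if\cdot\mu-f^T\Sigma f/2}\Big|\le|f|^3\sqrt{L\operatorname{tr}\Sigma}+|f|^4L .$$

Along a subsequence, $(\mu,\Sigma,Y')$ therefore converges to a triple in which $Y$ is conditionally Gaussian with mean $\mu$ and covariance $\Sigma$. By Eq. (6) and regularity,

$$\mathbb E\,e^{\mu\cdot h+h^T\Sigma h/2}\le e^{c'(1+|h|^2)}$$

for some $c'$. Letting $h\to\infty$ along $e_r$ gives $\Sigma_{rr}\le2c'$ almost surely.

*Step 2: no-signalling bounds the covariance.* Before taking the limit, fix $h\ne0$. Let each unsampled party instead choose $r$ with probability $|h_r|/\|h\|_1$ and report $u_j\|h\|_1\operatorname{sgn}(h_r)a_j$.

By no-signalling, these reports have the same conditional means and pair correlations as the variables $h\cdot X_j$. Their mean squares are $u_j^2\|h\|_1^2$ instead of $mu_j^2|h|^2$. The variance of their sum is nonnegative, so

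$$h^T\Sigma h-mw'|h|^2+w'\|h\|_1^2\ge0.$$

In the limit, $\Gamma=mI-\Sigma$ is bounded and satisfies the hypothesis of Lemma 4. This gives condition (ii) for every $s>c_m$.

Moreover, $K_\Gamma(h)=\mathbb E[e^{\mu\cdot h}|\Gamma]\,e^{-h^T\Gamma h/2}$. The kernel in condition (i) is thus an average of positive kernels of rank one. Lemma 2 proves Eq. (10).

**The Bell inequalities:** Under the hypotheses of Theorem 2, Eqs. (8) and (10) place $\nu$ outside the closed convex set $\overline{\mathcal L_{\rm Q}(x,u_0)}$ for some $u_0$, or outside $\overline{\mathcal L_{\rm NS}(x)}$ for some $x$. The Hahn–Banach theorem separates $\nu$ from that set by a bounded continuous function, which gives Eq. (3). Since $c_m\to1$, Theorem 2 follows. Taking $\tau=p$ gives the lower bounds in Theorem 1(a) and (b).

**Witness from photon statistics:** The read-out model gives

$$\langle e^{i\zeta b^\dagger}e^{i\bar\zeta b}\rangle=\Big\langle\prod_j\big[1+iu_j(\zeta\sigma_j^++\bar\zeta\sigma_j^-)-u_j^2|\zeta|^2\sigma_j^+\sigma_j^-\big]\Big\rangle .$$

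By Lemma 1 and sharp polarization, $\chi(\zeta)=e^{\varepsilon|\zeta|^2}\langle e^{i\zeta b^\dagger}e^{i\bar\zeta b}\rangle$ in the limit.

The exponential tail gives $\langle b^{\dagger n}b^n\rangle\le c^{n+1}n!$ for some $c$. Hence $|\langle e^{zb^\dagger}e^{z'b}\rangle|\le2c\,e^{c(|z|^2+|z'|^2)}$ for complex $z,z'$, and the family is regular.

For $t>1/2$, the Laplace transform of the Laguerre polynomials gives

$$\int\frac{d^2\zeta}\pi\,\chi(\zeta)e^{-(t+\varepsilon)|\zeta|^2}=\frac1t\sum_np_n\Big(1-\frac1t\Big)^n .$$

An integrable positive-definite function has a nonnegative integral, and the set of values in Eq. (2) is a closed half-line. A negative sum therefore implies $\tau>t+\varepsilon$.

For $t=(1+x)/2$, the sum is at most the left side of Eq. (4). If the $p_n$ are measured after a transmission $\eta\le1$, the sum equals the lossless sum at $t/\eta\ge t$. In both cases $\tau>(1+x)/2$, and the Corollary follows from Theorem 2.

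**Models that attain the bounds:** For $p=1/2$, draw a uniform angle $\phi$ and, independently, signs $y_j$ with probability $2^{-N}(\sum_ju_jy_j)^2$. Party $j$ independently outputs $a_j$ with mean $y_j\cos(\theta_j-\phi)$. The only nonzero correlators are $\mathbb Ea_ja_l=u_ju_l\cos(\theta_j-\theta_l)$, which are those of $P_{1/2}$. Mixing with uniform noise covers $p<1/2$ and completes Theorem 1(b).

For $1/2<p<1$, fix $x\in(2p-1,1)$ and put $k=\lfloor xN\rfloor$. Split the atoms into a group $G_0$ of size $k$ and at most $N/k$ further groups $G$ of size at most $k$.

On each further group, define a measurement $E_G(dz)$ as follows. Measure the total spin $\ell$, then measure a direction $\mathbf n$ with spin-coherent states, and report $z=(\ell+1)(n_x-in_y)$. For a state with $J_z=\mu$, the variable $(1+n_z)/2$ has the Beta$(\ell+\mu+1,\ell-\mu+1)$ distribution. With rotational covariance, this gives

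$$\int z\,E_G=J_G^-,\qquad\int|z|^2E_G=\frac{2\ell+2}{2\ell+3}\big[(\ell+1)^2-J_z^2\big]\le J_x^2+J_y^2+\ell+1 .$$

For $N\ge2$, the last operator is at most $H_G=J_x^2+J_y^2+\mathbf J^2/\sqrt N+\sqrt N$.

Let $|\mathbf 0\rangle$ be the ground state of $G_0$, and put $|\psi\rangle=(J_{G_0}^++\sum_G\bar z_G)|\mathbf 0\rangle$. The operator

$$R=\int|\psi\rangle\langle\psi|\otimes\bigotimes_GE_G(dz_G)+|\mathbf 0\rangle\langle\mathbf 0|\otimes\sum_G\Big(H_G-\int|z|^2E_G\Big)$$

is a positive combination of product states of the groups.

Put $\xi_j=a_je^{i\theta_j}$. The outcome $a$ corresponds to the vector $|\xi\rangle=\bigotimes_j(|0\rangle+\xi_j|1\rangle)/\sqrt2$, in which $\langle\sigma_j^-\rangle=\xi_j/2$. Expanding gives

$$2^k\langle\xi|R|\xi\rangle=\Lambda+\sum_{j\ne l}c_{jl}\bar\xi_j\xi_l,\qquad\Lambda=\frac{N+k}2+O(\sqrt N),\qquad c_{jl}=v_jv_l+O(N^{-1/2}).$$

Here $v_j=1$ on $G_0$ and $v_j=1/2$ elsewhere, and the real coefficients $\Lambda,c_{jl}$ do not depend on $\xi$.

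Normalize $R$ and average it over permutations of the atoms. The result has exactly the correlations $P_{p'}$, with

$$p'=\frac{\sum_{j\ne l}c_{jl}}{(N-1)\Lambda}\to\frac{1+x}2>p .$$

For large $N$, adding white noise gives $P_p$. Hence $\limsup d_{\rm Q}\le2p-1$, a bound that is trivial at $p=1$. This completes Theorem 1(a).

## Supplementary Materials

### I. Nonlocality depth at high efficiency

We prove Theorem 1(c). Suppose that $d_{\rm NS}\le x$ for infinitely many $N$, with $2/3\le x<1$.

Every partition can be merged into two parts whose weights satisfy $w_1w_2\ge x(1-x)$. If some group has weight at least $1/3$, take it as one part. Otherwise add groups until their weight first reaches $1/3$.

For each part, let $Z_i=\sum u_ja_je^{i\theta_j}\in\mathbb R^2$, with uniformly random settings. Its characteristic function is

$$\varphi_i(t)=\mathbb E\prod_j(\cos y_j+ia_j\sin y_j),\qquad y_j=u_j|t|\cos(\theta_j-\arg t).$$

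Let $\alpha_j$ and $\beta_j$ be the averages of $\cos y_j$ and $|\sin y_j|$ over the settings. Expanding the product and using no-signalling shows that $\varphi_i$ is also the mean of $\prod_j(\alpha_j+i\beta_ja_j\operatorname{sgn}\sin y_j)$, with settings drawn in proportion to $|\sin y_j|$.

The setting average of $\cos^2$ is $1/2$, and that of $|\cos|$ is at most $[m\sin(\pi/2m)]^{-1}$. Therefore

$$|\varphi_i(t)|^2\le\prod_j(\alpha_j^2+\beta_j^2)\le e^{-\kappa_mw_i|t|^2/2+O(u^2|t|^4)},\qquad\kappa_m=1-\frac2{m^2\sin^2(\pi/2m)} .$$

Add a small independent Gaussian to each $Z_i$, and call the resulting density $f_i$. Plancherel's theorem and dominated convergence give, uniformly over the models,

$$\|\Delta f_i\|_2^2\le\frac4{\pi\kappa_m^3w_i^3}+o(1).\tag{S1}$$

We next use an inequality of Lions–Villani type [25]. For a finite Gaussian mixture $f$, integration by parts gives

$$I(f)=\int\frac{|\nabla f|^4}{f^2}=\int\frac{|\nabla f|^2\Delta f+2\nabla f^T(\nabla^2f)\nabla f}{f}\le3\sqrt{I(f)}\,\|\Delta f\|_2,$$

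because the Hessian and the Laplacian have equal $L^2$ norms. For $f=f_1*f_2$ we have $\Delta f(0)=\int\nabla f_1(z)\cdot\nabla f_2(-z)\,d^2z$. Hölder's inequality with exponents $(2,4,4)$ yields

$$|\Delta f(0)|^2\le f(0)\sqrt{I(f_1)I(f_2)}\le9f(0)\,\|\Delta f_1\|_2\|\Delta f_2\|_2.\tag{S2}$$

Insert Eq. (S1) and average over the mixture by Cauchy–Schwarz. Let $N\to\infty$, remove the smoothing, and then let $m\to\infty$, so that $\kappa_m\to\kappa=1-8/\pi^2$.

By Eq. (6), $Z_1+Z_2=\Pi Y/m$ has the limiting density $\pi^{-1}(1-p+p|z|^2)e^{-|z|^2}$. Its value at the origin is $(1-p)/\pi$, and its Laplacian there is $4(2p-1)/\pi$. Hence

$$[x(1-x)]^{3/2}\le\frac{9(1-p)}{4\kappa^3(2p-1)^2}.$$

For $1-p\le3\times10^{-4}$, the right side is at most $332(1-p)$, which is less than $(2/9)^{3/2}$. So $x=2/3$ is impossible. Every admissible $x>2/3$ satisfies

$$1-x\le\tfrac32[332(1-p)]^{2/3}\le72(1-p)^{2/3}.\qquad∎$$

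### II. Tilted measurements on a polarized ensemble

We prove Theorem 3. Put $\beta=\operatorname{artanh}C$ and $t_i=(n+1-2i)/n$ for $i=1,\dots,n$. Define $\alpha_i\in(0,\pi)$ by $\cot\alpha_i=t_i\sinh\beta$. Setting $(r,i)$ measures

$$\sin\alpha_i\,\sigma_{\pi r/m}+\cos\alpha_i\,\sigma^z,\qquad\sigma^z=1-2\sigma^+\sigma^- .$$

A bar denotes an average over $i$. By symmetry, $\overline{\cos\alpha}=\overline{t\sin\alpha}=0$.

Form $Y$ as before, drawing $i$ uniformly and then ignoring it. By Lemma 1, Eq. (6) holds with $K(z)$ replaced by $K(vz)$, where $v=\overline{\sin\alpha}$. This replaces $\tau$ by $v^2\tau$.

Any signs $a_1,\dots,a_n$ obey

$$\bar a^2+2\,\overline{ta}\le1,\tag{S3}$$

which is a single-party inequality of the kind underlying Ref. [20]. Indeed, with $\ell$ plus signs we have $\bar a=(2\ell-n)/n$ and $\overline{ta}\le2\ell(n-\ell)/n^2$.

Suppose that the correlations are local for infinitely many $N$. Given a deterministic strategy $a_{jri}$, the $X_j$ are independent and uniformly small. The covariance of $Y$ is $mI-T$, where

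$$T_{rr'}=\sum_ju_j^2\,\bar a_{jr}\bar a_{jr'} .$$

This matrix is positive semidefinite. By Eq. (S3), $T_{rr}\le1-2R_r$ with $R_r=\sum_ju_j^2\,\overline{ta}_{jr}$.

The first two moments of $R_r$ agree, up to $O(u^2)$, with those of the operator $\overline{t\cos\alpha}\,\sum_ju_j^2\sigma_j^z$. By sharp polarization, $R_r\to C\,\overline{t\cos\alpha}$ in probability.

As in the proof of Eq. (10), a subsequential limit of $Y$ is conditionally Gaussian. In that limit

$$h^TTh\le B\|h\|_1^2,\qquad B=1-2C\,\overline{t\cos\alpha}.$$

Lemma 4 applied to $T/B$, followed by Lemma 2, gives $2v^2\tau\le Bc_m$. As $n\to\infty$,

$$v\to\frac\beta{\sinh\beta},\qquad2\,\overline{t\cos\alpha}\to\coth\beta-\frac\beta{\sinh^2\beta},\qquad B\to\frac{C\beta}{\sinh^2\beta}.$$

Thus $Bc_m/v^2\to C/\beta$ as $m,n\to\infty$. For sufficiently large fixed $m$ and $n$, this contradicts $2\tau>C/\beta$. ∎
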